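\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{A converse to the Gerstenhaber--Rothaus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

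\begin{document}

\onehalfspacing

\begin{abstract}
We show that a connected locally compact group contains a solution of every unimodular equation over it if and only if it is compact-by-nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. An equation over $G$ has the form $w=1$, where $w$ is a word in some variables and in constants from $G$. A finite system of equations is \emph{nonsingular} if its matrix of exponent sums, with one row per equation and one column per variable, has linearly independent rows. It is \emph{unimodular} if this matrix is square with determinant $\pm1$. By a \emph{unimodular equation} we always mean a single equation $w\in G\ast\langle x\rangle$ in which $x$ has exponent sum $\pm1$.

The conjectures of Kervaire--Laudenbach and Howie, for which a proof was recently given in \cite{OAI}, say that nonsingular systems can be solved in some group containing $G$. This article is about solutions in $G$ itself. As in \cite{KMO}, we call $G$ \emph{unimodularly closed} if every unimodular equation over $G$ has a solution in $G$. Two large classes of such groups have been known since the 1960s.

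\begin{theorem}[Gerstenhaber--Rothaus \cite{GR}]\label{thm:GR}
If $G$ is a compact connected Lie group, then every finite nonsingular system of equations over $G$ has a solution in $G$.
\end{theorem}

\begin{theorem}[Shmel'kin \cite{Sh}]\label{thm:Sh}
If $G$ is nilpotent, then every unimodular system over $G$ has exactly one solution in $G$. If $G$ is also torsion-free and divisible, the same holds for every nonsingular system with as many equations as variables.
\end{theorem}

Klyachko, Mikheenko and Olshanskii \cite{KMO} proved a converse to Theorem~\ref{thm:Sh}: a unimodularly closed group which is finitely generated, and either solvable or linear, is nilpotent. Their proof passes to finite quotients, and a connected Lie group has no non-trivial ones. To our knowledge, the corresponding problem for Theorem~\ref{thm:GR} has been open.

\begin{question}\label{q:main}
Which connected Lie groups are unimodularly closed?
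\end{question}

Neither of the obvious obstructions applies here. The map $G\to G$ given by a unimodular word is homotopic to $x\mapsto x^{\pm1}$, so homotopy theory does not prevent it from being surjective. Missing roots, as in $\SL_2(\C)$, give unsolvable equations $x^m=g$, but these are not unimodular, and in $\PGL_n(\C)$ all roots exist anyway. Our main result says that, nevertheless, the two theorems above account for all connected examples.

\begin{theorem}\label{thm:main}
For a connected locally compact Hausdorff group $G$ the following are equivalent:
\begin{enumerate}
\item\label{it:uni} $G$ is unimodularly closed.
\item\label{it:sys} Every finite nonsingular system of equations over $G$ has a solution in $G$.
\item\label{it:cbn} $G$ has a compact normal subgroup with nilpotent quotient.
\end{enumerate}
\end{theorem}

For a Lie group, the last condition means that the Lie algebra is the direct sum of a compact and a nilpotent Lie algebra. In particular, Theorem~\ref{thm:GR} fails for every non-compact simple Lie group, already for one unimodular equation.

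The main step is Lemma~\ref{lem:confine}. If the constants of an equation commute with a torus, we multiply the equation by a long generic word which is trivial on the centralizer of the torus. A tangent space argument shows that the new equation has essentially no solutions outside this centralizer. This is an algebraic version of a familiar principle from equivariant topology: zeros lying on orbits of positive dimension of a torus action can be perturbed away. It reduces the theorem to two basic cases. One is $\PSL_2(\R)$, where we use an instance of Riley's calculation for two-bridge knots \cite{Ri}. The other is a non-trivial action on a vector group. There we use a group ring element of augmentation one which does not act surjectively, as was done for metabelian groups in \cite{KMR,Mi}.

\section{Proof of the main result}

We write $[a,b]=aba^{-1}b^{-1}$. Boldface letters denote linear algebraic groups, identified with their complex points. Such a group is called reductive if its unipotent radical is trivial. Standard facts about algebraic groups can be found in \cite{Bo}.

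\begin{lemma}\label{lem:perm}
Quotients and central extensions of unimodularly closed groups are unimodularly closed.
\end{lemma}
\begin{proof}
For a quotient, lift the constants, solve, and project the solution. For a central extension, let $w$ have exponent sum $\varepsilon=\pm1$ and choose $g$ such that $z=w(g)$ is central. Then $w(gz^{-\varepsilon})=1$.
\end{proof}

We begin with an explicit equation. It is a deformation of the relation of the figure-eight knot group at a root of the Alexander polynomial.

\begin{lemma}\label{lem:sl2}
There is a unimodular equation over $\PSL_2(\R)$ with no solution in $\PGL_2(\C)$.
\end{lemma}
\begin{proof}
Let $\lambda=(1+\sqrt5)/2$, so that $\lambda+\lambda^{-1}=\sqrt5$, and put
\[
c=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
b=\begin{pmatrix}\lambda&1\\0&\lambda^{-1}\end{pmatrix},\qquad
u=u(x)=cx^{-1}c^{-1}x.
\]
The equation $xu=ub$ is unimodular. Suppose that it has a solution in $\PGL_2(\C)$. Since $u$ does not change when $x$ is multiplied by a scalar, it then has a solution $x\in\GL_2(\C)$. This matrix is conjugate to $b$. So both $x$ and $c$ have determinant $1$ and trace $\sqrt5$, whence $x^{-1}=\sqrt5-x$ and $c^{-1}=\sqrt5-c$.

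Let $e=c-x$. It has trace zero, so $e^2$ is the scalar $q=-\det e$. We have $x^{-1}-c^{-1}=e$, and from $ec+xe=c^2-x^2=\sqrt5\,e$ we get
\[
ec=x^{-1}e,\qquad ec^{-1}=xe.
\]
Moreover, $\tr(cx^{-1})=2-\det e=2+q$, and hence $\tr(cx)=5-\tr(cx^{-1})=3-q$. It follows that
\[
u=(1+ce)(1-c^{-1}e)=1+(c-c^{-1})e-q\,cx .
\]
Using $g+g^{-1}=\tr g$ for $g\in\SL_2(\C)$, we compute
\begin{align*}
(c-c^{-1})ec-x(c-c^{-1})e&=\big(cx^{-1}+xc^{-1}-c^{-1}x^{-1}-xc\big)e=(2q-1)e,\\
cxc-xcx&=\big((3-q)c-x^{-1}\big)-\big((3-q)x-c^{-1}\big)=(2-q)e.
\end{align*}
Adding up,
\[
u(c-b)=uc-xu=e+(2q-1)e-q(2-q)e=q^2e .
\]
The left side has determinant $0$ and the right side has determinant $-q^5$. Thus $q=0$ and $b=c$, which is false.
\end{proof}

The next lemma will allow us to carry this example into larger groups.

\begin{lemma}\label{lem:confine}
Let $\bG$ be a linear algebraic group, $\bL\leq\bG$ a connected closed subgroup and $\bS$ a torus in the centre of $\bL$, all defined over $\R$. Let $L$ and $S$ be the identity components of the Lie groups $\bL(\R)$ and $\bS(\R)$, and let $w\in L\ast\langle x\rangle$ be unimodular. Then there is a word $v\in L\ast\langle x\rangle$ with the following properties:
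\begin{enumerate}
\item[(a)] $v$ is a product of commutators $[h,h']$, where $h$ and $h'$ are products of conjugates of words $[x,s]$ with $s\in S$. In particular, $wv$ is unimodular.
\item[(b)] If $g\in\bG$ satisfies $w(g)v(g)=1$ and the Zariski closure of $\langle\bL,g\rangle$ is reductive, then $g$ centralizes $\bS$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the word.} Let $d=\dim\bG$. For $\ell=(\ell_1,\dots,\ell_d)\in\bL^d$ put $\gamma_\ell=\ell_1x\ell_2x\cdots\ell_dx$. To a point $a=(\ell^{(i)},s_i)_{i=1}^d$ of $(\bL^d\times\bS)^d$ associate the word
\[
h_a=\prod_{i=1}^d\gamma_{\ell^{(i)}}\,[x,s_i]\,\gamma_{\ell^{(i)}}^{-1}.
\]
Let $\Omega=(\bL^d\times\bS)^{2d}$, and for $p=(a,a')\in\Omega$ put $c_p=[h_a,h_{a'}]$. With $m=d+1$, consider the morphism
\[
E\colon\bG\times\Omega^m\to\bG,\qquad E(g,p_1,\dots,p_m)=w(g)\,c_{p_1}(g)\cdots c_{p_m}(g).
\]
Fix a countable algebraically closed field $k\subset\C$ over which $\bG$, $\bL$, $\bS$ and the constants of $w$ are defined. The identity component of $\Omega^m(\R)$ is a connected real analytic manifold which is Zariski dense in $\Omega^m$, so each proper subvariety meets it in a null set. Only countably many subvarieties are defined over $k$. We can therefore choose a point $p=(p_1,\dots,p_m)$ in this component which is generic over $k$. The word $v=c_{p_1}\cdots c_{p_m}$ satisfies (a).

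Now let $g$ be as in (b). Let $\bM$ be the Zariski closure of $\langle\bL,g\rangle$, and let $\bN$ be the normal closure of $\{[g,s]: s\in\bS\}$ in $\bM$.

\emph{Step 2: the morphism $\Omega\to\bN$, $p'\mapsto c_{p'}(g)$, is dominant.} The subgroups $g^j\bL g^{-j}$, $j\in\mathbb Z$, generate a closed connected subgroup of $\bM$. It contains $g$, because $g$ solves a unimodular equation over $\bL$. Hence it equals $\bM$, and $\bM$ is connected.

Let $Y_j\subset\bM$ be the closure of $(\bL g)^j$, with $Y_0=\{1\}$. These sets are irreducible, and $Y_{j+1}$ contains $Y_jg$ as well as $\ell gY_j$ for all $\ell\in\bL$. For some $j\leq d$ we have $\dim Y_j=\dim Y_{j+1}$, and then $\ell gY_j=Y_{j+1}=Y_jg$ for all $\ell\in\bL$. So $Y_j$ is invariant under conjugation by $g$ and under left multiplication by $\bL$, hence under left multiplication by $\bM$. Consequently $Y_d=\bM$. In other words, $\ell\mapsto\gamma_\ell(g)$ is a dominant morphism $\bL^d\to\bM$.

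Let $C_j$ be the closure of the set of products of $j$ elements of the form $y[g,s]y^{-1}$ with $y\in\bM$ and $s\in\bS$. The $C_j$ form an increasing sequence of irreducible sets, which is constant as soon as two consecutive terms agree. Thus $C_d$ is closed under multiplication. The group $\bN$ is closed and connected, being generated by an irreducible constructible set containing $1$, and a closed submonoid of an algebraic group is a subgroup. So $C_d=\bN$, and $a\mapsto h_a(g)$ is a dominant morphism to $\bN$.

Finally, $\bN$ is a connected normal subgroup of $[\bM,\bM]$. Since $\bM$ is reductive, $\bN$ is semisimple. Every element of a connected semisimple algebraic group is a commutator \cite{Re}, and the claim follows.

\emph{Step 3: linearization.} Let $\fg$, $\fn$ and $\mathfrak s$ be the Lie algebras of $\bG$, $\bN$ and $\bS$. We have $E(g,p)=1$. Denote the two partial derivatives of $E$ at $(g,p)$ by
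\[
F\colon\fg\to\fg,\qquad D\colon T_p\Omega^m\to\fg ,
\]
where $T_g\bG$ is identified with $\fg$ by right translation. We claim that
\begin{equation}\label{eq:images}
\fn\subset\operatorname{im}D\subset\operatorname{im}F.
\end{equation}

The field $k(g)$ has transcendence degree at most $d$ over $k$. So $k(g,p)$ has transcendence degree at least $m\dim\Omega-d$ over $k(g)$. As $m>d$, some $p_j$ is a generic point of $\Omega$ over $k(g)$. The morphism of Step~2 is defined over $k(g)$, so its differential at $p_j$ has the generic rank, which is $\dim\bN$. Varying only $p_j$, we see that $\operatorname{im}D$ contains $\Ad(y)\fn$, where $y=w(g)c_{p_1}(g)\cdots c_{p_{j-1}}(g)$. Since $y\in\bM$, this space is $\fn$.

For the second inclusion, let $Z\subset\bG\times\Omega^m$ be the irreducible variety over $k$ with generic point $(g,p)$. Then $E=1$ on $Z$, and the projection $Z\to\Omega^m$ is dominant. By generic smoothness, its differential at $(g,p)$ is surjective. So for each $\eta\in T_p\Omega^m$ there is $\xi\in\fg$ such that $(\xi,\eta)$ is tangent to $Z$, and then $F\xi+D\eta=0$. This proves \eqref{eq:images}.

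By the product rule, $F$ is a sum of operators $\pm\Ad(y)$ with $y\in\bM$. Because $\bM$ is reductive, $\fn$ has an $\bM$-invariant complement in $\fg$, and $F$ preserves both summands. Hence \eqref{eq:images} gives $F(\fn)=\fn$, so $F$ is injective on $\fn$.

All constants of $wv$ commute with $\bS$, so $E(sgs^{-1},p)=1$ for every $s\in\bS$. Differentiating at $s=1$ gives
\[
F\big(\sigma-\Ad(g)\sigma\big)=0\qquad\text{for all }\sigma\in\mathfrak s .
\]
The vector $\sigma-\Ad(g)\sigma$ lies in $\fn$, because $[s,g]\in\bN$. It is therefore zero. Since $\bS$ is connected, $g$ centralizes $\bS$.
\end{proof}

To apply this to a simple group we need a torus with a small non-compact centralizer.

\begin{lemma}\label{lem:torus}
Let $\bG$ be a connected semisimple group defined over $\R$ such that $\bG(\R)$ is not compact. Then there are a torus $\bS\leq\bG$ defined over $\R$, with centralizer $\bL$, and a homomorphism $\pi\colon\bL\to\PGL_2(\C)$ such that the image of the identity component of $\bL(\R)$ contains $\PSL_2(\R)$.
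\end{lemma}
\begin{proof}
Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the Lie algebra of $\bG(\R)$, with involution $\theta$. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a $\theta$-stable Cartan subalgebra containing it. We consider roots of the corresponding maximal torus of $\bG$. Complex conjugation acts on them by $\bar\alpha=-\theta\alpha$.

If there is a root with $\bar\alpha=\alpha$, fix one. Otherwise, fix a root $\alpha$ which does not vanish on $\mathfrak a$, so that $\bar\alpha\neq\pm\alpha$. We claim that in this second case the only roots in the span of $\alpha$ and $\bar\alpha$ are $\pm\alpha$ and $\pm\bar\alpha$. No multiple of $\alpha+\bar\alpha$ is a root, since it is fixed by conjugation. Suppose that $\alpha-\bar\alpha$ were a root, and let $X$ be a root vector for $\alpha$. Then $[X,\theta X]$ would be a root vector for $\alpha-\bar\alpha$ which lies in $\mathfrak p\otimes\C$ and commutes with $\mathfrak a$, contradicting the maximality of $\mathfrak a$. So $\alpha$ and $\bar\alpha$ are orthogonal, and they have the same length. The root systems $A_2$ and $G_2$ contain no such pair, and for such a pair in $B_2$ either the sum or half the sum is a root. This proves the claim.

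In both cases let $\bS$ be the identity component of $\ker\alpha\cap\ker\bar\alpha$. Its centralizer $\bL$ is connected and reductive, with roots $\pm\alpha,\pm\bar\alpha$. In the first case the adjoint group of $\bL$ is the split form of $\PGL_2$. In the second case it is $\PGL_2\times\PGL_2$, with complex conjugation exchanging the factors, so its real points project onto the first factor. The identity component of $\bL(\R)$ maps onto that of the real points of the adjoint group, which gives $\pi$.
\end{proof}

\begin{lemma}\label{lem:simple}
A non-compact connected simple Lie group $G$ with trivial centre is not unimodularly closed.
\end{lemma}
\begin{proof}
The group $G$ is the identity component of $\bG(\R)$, where $\bG$ is the adjoint group of its complexified Lie algebra. Take $\bS$, $\bL$ and $\pi$ from Lemma~\ref{lem:torus}. Lift the constants of the equation from Lemma~\ref{lem:sl2} to the identity component $L\leq G$ of $\bL(\R)$. This gives a unimodular equation $w$ over $L$ with no solution in $\bL$. Let $v$ be as in Lemma~\ref{lem:confine}. We show that $wv=1$ has no solution, even in $\bG$.

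Suppose that $g$ is a solution, and let $\bM$ be the Zariski closure of $\langle\bL,g\rangle$. By Mostow's theorem \cite{Mo}, the reductive subgroup $\bL$ is contained in a reductive complement $\bM_0$ of the unipotent radical of $\bM$. The projection $\bM\to\bM_0$ fixes $\bL$ pointwise. So the image $g_0$ of $g$ is again a solution, and $\langle\bL,g_0\rangle$ is Zariski dense in $\bM_0$. By property (b), $g_0$ centralizes $\bS$, that is, $g_0\in\bL$. By property (a), $v(g_0)=1$. Hence $w(g_0)=1$, a contradiction.
\end{proof}

The second application of Lemma~\ref{lem:confine} concerns the radical.

\begin{lemma}\label{lem:affine}
Let $G$ be a Lie group with a closed normal vector subgroup $V$ such that $G/V=K\times R$, where $K$ is compact, connected and semisimple (possibly trivial), and $R$ is connected and nilpotent. If the conjugation action $\rho$ of $K\times R$ on $V$ is irreducible and non-trivial, then $G$ is not unimodularly closed.
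\end{lemma}
\begin{proof}
Let $T$ be a maximal torus of $K$ and let $A=T\times R$. By Lie's theorem, $A$ acts on $V\otimes\C$ by triangular matrices. One of the diagonal characters $\chi\colon A\to\C^\times$ is non-trivial. Indeed, otherwise $T$, and hence $K$, would act trivially, and $R$ would act unipotently, so $\rho$ would have a non-zero fixed vector.

The image of $\chi$ contains $\{e^{\mu t}:t\in\R\}$ for some $\mu\neq0$. The numbers $e^{\mu s}+e^{\mu t}-2$ with $s,t\in\R$ form a set with non-empty interior, in $\R$ if $\mu$ is real and in $\C$ if it is not. So the additive group generated by the numbers $\chi(a)-1$ contains $-1$. Thus there are $a_j\in A$ and integers $n_j$ with
\[
\sum_jn_j=1,\qquad\sum_jn_j\chi(a_j)=0 .
\]
The endomorphism $\Phi=\sum_jn_j\rho(a_j)$ of $V$ has determinant zero. Choose $z\in V\setminus\Phi(V)$.

Put $w=\prod_j(a_jxa_j^{-1})^{n_j}$. Apply Lemma~\ref{lem:confine} to the projection of $w$ to $T\ast\langle x\rangle$, taking for $\bG$ the complexification of $K$ and for $\bL=\bS$ the complexification of $T$. We obtain a word $v$ with constants in $T$. Let $g\in K\times R$ be a solution of $wv=1$. Every subgroup of $K$ has reductive Zariski closure, so by (b) the $K$-component of $g$ centralizes $T$, and therefore lies in $T$. Thus $g$ lies in the nilpotent group $A$. Since $1$ is a solution, Theorem~\ref{thm:Sh} shows that $g=1$.

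Lift the constants to $G$ to obtain words $\tilde w$ and $\tilde v$ of the same form as $w$ and $v$. By the previous paragraph, any solution $g\in G$ of the unimodular equation
\[
\tilde w(x)\,\tilde v(x)=z
\]
lies in $V$. For $g\in V$, property (a) exhibits $\tilde v(g)$ as a product of commutators of elements of $V$, so $\tilde v(g)=1$. On the other hand, $\tilde w(g)=\Phi(g)\neq z$. So there is no solution.
\end{proof}

It remains to assemble the pieces. We use Yamabe's theorem \cite{Ya}: every identity neighbourhood of a connected locally compact group $G$ contains a compact normal subgroup $C$ such that $G/C$ is a Lie group.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (\ref{it:sys}) implies (\ref{it:uni}).

Assume (\ref{it:uni}). By Yamabe's theorem and Lemma~\ref{lem:perm}, it is enough to prove (\ref{it:cbn}) when $G$ is a Lie group. Let $\fg$ be its Lie algebra. By Lemma~\ref{lem:perm}, every connected Lie group whose Lie algebra is a quotient of $\fg$ is unimodularly closed. Let $\fg=\mathfrak k\ltimes\mathfrak r$ be a Levi decomposition. By Lemma~\ref{lem:simple}, the semisimple algebra $\mathfrak k$ is compact.

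Let $\mathfrak c$ be the last term of the descending sequence of ideals $\mathfrak r\supset[\fg,\mathfrak r]\supset[\fg,[\fg,\mathfrak r]]\supset\cdots$. Then $\fg$ acts nilpotently on $\mathfrak r/\mathfrak c$. So $\mathfrak k$ acts trivially on it, and $\fg/\mathfrak c=\mathfrak k\oplus\mathfrak r/\mathfrak c$ with $\mathfrak r/\mathfrak c$ nilpotent.

Suppose that $\mathfrak c\neq0$, and let $\mathfrak c'$ be maximal among the ideals of $\fg$ properly contained in $\mathfrak c$. Then $\mathfrak c/\mathfrak c'$ is a solvable minimal ideal of $\fg/\mathfrak c'$. It is therefore abelian and irreducible as a $\fg$-module, and the action is non-trivial because $[\fg,\mathfrak c]=\mathfrak c$. The simply connected group with Lie algebra $\fg/\mathfrak c'$ now satisfies the hypotheses of Lemma~\ref{lem:affine}, which is a contradiction.

Hence $\fg=\mathfrak k\oplus\mathfrak r$ with $\mathfrak r$ nilpotent. The connected subgroup of $G$ with Lie algebra $\mathfrak k$ is normal, it is compact by Weyl's theorem, and the quotient by it is nilpotent. This proves (\ref{it:cbn}).

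Now assume (\ref{it:cbn}), and fix a nonsingular system over $G$. After setting some variables equal to $1$, we may assume that it has $n$ equations and $n$ variables.

Suppose first that $G$ is a Lie group. The Lie algebra of the compact normal subgroup is a sum $\mathfrak k\oplus\mathfrak z$ of a semisimple and an abelian ideal of $\fg$. The ideal $\mathfrak z$ is central, since a connected group acts trivially on a normal compact torus. If $\mathfrak r$ is the centralizer of $\mathfrak k$, then $\fg=\mathfrak k\oplus\mathfrak r$ and $\mathfrak r/\mathfrak z$ is nilpotent, so $\mathfrak r$ is nilpotent. Thus $G$ is a quotient of $K\times R$, where $K$ is compact and connected, and $R$ is nilpotent and simply connected, hence torsion-free and divisible. The system has a solution by Theorems~\ref{thm:GR} and~\ref{thm:Sh}.

In general, we can enlarge the given compact normal subgroup to a compact normal subgroup $C_0$ such that $G/C_0$ is a simply connected nilpotent Lie group: apply Yamabe's theorem to the nilpotent quotient, and then divide by the maximal compact torus, which is central. Every compact subgroup of $G$ lies in $C_0$. For a compact normal subgroup $C$ with $G/C$ a Lie group, let $X_C\subset G^n$ be the set of solutions modulo $C$. It is closed, and it is non-empty by the previous paragraph. It is contained in $X_{C_0}$, which is compact by the uniqueness in Theorem~\ref{thm:Sh}. The subgroups $C$ are closed under finite intersections and intersect in $\{1\}$. So the sets $X_C$ have a common point, and this point is a solution in $G$.
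\end{proof}

\begin{remark}
The equation found in Lemma~\ref{lem:simple} has length bounded by a polynomial in $\dim G$, and almost every choice of the parameter $p$ works. The constants coming from Lemma~\ref{lem:sl2}, by contrast, are special.
\end{remark}

\section{Applications and open questions}

We list some consequences of Theorem~\ref{thm:main}.

\begin{enumerate}
\item A connected complex Lie group is unimodularly closed if and only if it is nilpotent. Indeed, a non-zero complex semisimple Lie algebra is not compact.

\item A connected linear algebraic group over an algebraically closed field of characteristic zero is unimodularly closed if and only if it is nilpotent. The group is defined over a countable algebraically closed field, which embeds into $\C$. Solvability of all equations of a given shape, and nilpotency of a given class, are first-order statements. They do not change under extensions of algebraically closed fields, so the claim follows from the previous item.

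\item Amenability and polynomial growth are not sufficient. For $n\geq2$ the group $\R^n\rtimes\mathrm{SO}(n)$ is not unimodularly closed, although it is an extension of two groups which are.

\item Let $G$ be connected and locally compact, but not compact-by-nilpotent. Then no condition on the word obtained by deleting the constants can guarantee a solution in $G$. Indeed, let $w$ be an unsolvable equation with exponent sum $1$, and let $u$ be any element of a free group. The equation $w(u)=1$ has no solution in $G$, and deleting its constants leaves $u$.
\end{enumerate}

For $\GL_n(\C)$ there is a very short unsolvable equation. We claim no priority for it as an equation in $2\times2$ matrices. It is included because it remains unsolvable in every larger algebra.

\begin{example}\label{ex:algebra}
Let $n\geq2$ and let $\zeta\in\C$ satisfy $\zeta^2-\zeta+1=0$. Put $b=\operatorname{diag}(\zeta,1,\dots,1)$ and $a=b+e$, where $e$ is the matrix unit $e_{12}$. We claim that
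\[
x^2=axb
\]
has no invertible solution in any $\C$-algebra $B$ containing $M_n(\C)$ as a unital subalgebra.

Both $a$ and $b$ are roots of $t^2-\tau t+\zeta$, where $\tau=1+\zeta$. If $x$ is an invertible solution, then so are $xb^{-1}=x^{-1}ax$ and $a^{-1}x=xbx^{-1}$ roots of this polynomial. Hence
\[
xb^{-1}x-\tau x+\zeta b=0,\qquad xa^{-1}x-\tau x+\zeta a=0 .
\]
Since $b^{-1}-a^{-1}=\zeta^{-1}e$, subtracting gives $xex=\zeta^2e$. So left multiplication by $x$ maps $eB$ onto itself. Both $a$ and $b$ act as $\zeta$ on $eB$ and as $1$ on $B/eB$. By the equation, $x$ acts on these spaces as $\zeta^2$ and as $1$. Thus $x=b^2+y$ with $y\in eB$ and $ye=0$. Now $x^2=b^4+(\zeta^2+1)y$, while $axb=b^4+\zeta y+e$. This gives $e=0$, a contradiction.

So adjoining one invertible generator and one unimodular relation to $M_n(\C)$ can produce the zero algebra, and the analogue of the Kervaire--Laudenbach Conjecture for algebras is false.
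\end{example}

Connectedness is essential in Theorem~\ref{thm:main}. Finite groups are compact, but only the nilpotent ones are unimodularly closed \cite{KMO}. On the other hand, $\mathrm O(2)$ is unimodularly closed: after solving modulo $\mathrm{SO}(2)$, one only has to extract a root of odd order in $\mathrm{SO}(2)$.

\begin{question}
Which Lie groups with finitely many components are unimodularly closed? Which totally disconnected locally compact groups are?
\end{question}

The word in Lemma~\ref{lem:confine} depends on the dimension of the ambient group, whereas Example~\ref{ex:algebra} uses the same shape for all $n$. We do not know whether a bounded length is always enough.

\begin{question}
Is there a constant $c$ such that every non-compact connected simple Lie group has an unsolvable unimodular equation with at most $c$ occurrences of the variable?
\end{question}

For the same reason, our method says little when the ambient group may be enlarged.

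\begin{question}
Can every unimodular equation over a connected Lie group $G$ be solved in a connected Lie group containing $G$?
\end{question}

\end{document}
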